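\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\sN}{\mathsf N}
\newcommand{\sh}{\mathsf h}
\newcommand{\rH}{\mathrm H}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rHH}{\overline{\mathrm{HH}}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\id}{\mathrm{id}}
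\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}

\begin{document}

\title{Torsion and chain level invariance of the Goresky-Hingston algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Goresky-Hingston product on the reduced Hochschild homology of a connected dg Frobenius algebra changes under quasi-isomorphisms, over any field. The change is governed by a unit that compares the two traces and by a torsion pairing. The torsion vanishes when the first cohomology does, and trace preserving quasi-isomorphisms then preserve the Goresky-Hingston algebra at the chain level. This strengthens the invariance theorem of Rivera and Wang for simply connected algebras. We also show that their theorem fails without simple connectivity: for every $k\geq 3$, the cohomology of the $k$-torus has infinitely many dg Frobenius models with pairwise non-isomorphic Goresky-Hingston algebras.
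\end{abstract}

\maketitle

\section{Introduction}

\subsection{String topology and motivation}
The Goresky-Hingston coproduct \cite{GoHi} cuts the loops in a closed manifold at their self-intersections. Its dual has an algebraic counterpart, a product $\star$ on the reduced Hochschild chains of a connected dg Frobenius algebra \cite{Abb,RW19}. Rivera and Wang proved that, in characteristic zero, quasi-isomorphic dg Frobenius algebras that vanish in degree one have isomorphic homology algebras for this product \cite[Theorem 1.1]{RW22}.

Two questions are left by this theorem. The first is whether invariance holds at the chain level. The corresponding question for simply connected manifolds is raised in the introduction of \cite{NRW}. The second is whether simple connectivity is needed, since $\star$ is defined for all connected algebras. We address both.

\subsection{Main theorems}
Let $\K$ be any field. For a connected dg Frobenius algebra $A$ of degree $k$ with trace $\varepsilon_A$, we write
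\[
\cG(A)=(s^{1-k}\overline C_*(A),\star),\qquad \GH(A)=(s^{1-k}\rHH_*(A),\star)
\]
for the Goresky-Hingston dg algebra and its cohomology. Let $\chi(A)\in\K$ be the Euler characteristic of $A$.

In the next two theorems, $A$ and $B$ are connected dg Frobenius algebras of degree $k$, joined by a zig-zag of quasi-isomorphisms of dg algebras. The zig-zag induces an isomorphism $\Phi\colon\HH_*(A)\to\HH_*(B)$, and the traces define linear forms on $\HH_k$. We call the zig-zag \emph{oriented} if $\varepsilon_B\circ\Phi=\varepsilon_A$.

\begin{theorem}\label{thm:inv}
Suppose that $\rH^1(A)=0$.
\begin{enumerate}
\item If the zig-zag is oriented, then $\Phi\colon\GH(A)\to\GH(B)$ is an algebra isomorphism, and it is induced by a zig-zag of quasi-isomorphisms of dg algebras between $\cG(A)$ and $\cG(B)$.
\item For an arbitrary zig-zag, the dg algebras $\cG(A)$ and $\cG(B)$ are quasi-isomorphic in each of the following cases: $\chi(A)\neq0$; $\rH^2(A)=0$; $A$ and $B$ are commutative and $\operatorname{char}\K=0$.
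\item For an arbitrary zig-zag, $\GH(A)\cong\GH(B)$ provided that $k\neq0$ in $\K$.
\end{enumerate}
\end{theorem}

Part (3) contains the theorem of Rivera and Wang. We deduce all three parts from a formula that needs no hypothesis on $\rH^1$.

\begin{theorem}\label{thm:formula}
There are a graded algebra $\cH$, an algebra map $\HH^*(A)\to\cH$, and injective anti-homomorphisms $J_A\colon\GH(A)\to\cH$ and $J_B\colon\GH(B)\to\cH$, bijective in degrees greater than $k$, such that
\[
J_A(\alpha)=J_B(\Phi\alpha)\,u+\mathbf t(\alpha).
\]
Here $u\in\HH^0(A)$ is the unit that compares the two traces, and $\mathbf t\colon\rHH_i(A)\to\HH^{i+k-1}(A)$ is adjoint to the torsion pairing
\[
\tau\colon\rHH_i(A)\otimes\HH_{1-i}(A)\to\K
\]
of Definition \ref{def:torsion}. In particular:
\begin{enumerate}
\item The ideals $\rHH_{\geq2}(A)\subset\GH(A)$ and $\rHH_{\geq2}(B)\subset\GH(B)$ are always isomorphic algebras.
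\item If the zig-zag is oriented and $\tau=0$, then $\Phi$ is multiplicative. If moreover $k\geq4$, it is induced by a zig-zag of quasi-isomorphisms of dg algebras between $\cG(A)$ and $\cG(B)$.
\end{enumerate}
\end{theorem}

When $\rH^1\neq0$, even the abstract isomorphism class of $\GH$ can change.

\begin{theorem}\label{thm:counter}
Let $A$ be the cohomology of a product of at least two odd dimensional spheres, one of which is a circle, of total dimension $k\geq3$. For instance, $A=\rH^*(T^k;\K)$. Then the product of $\GH(A)$ is zero, while the following hold.
\begin{enumerate}
\item There are infinitely many connected dg Frobenius algebras $B$ of degree $k$, each with a trace preserving quasi-isomorphism $A\to B$, whose graded algebras $\GH(B)$ are pairwise non-isomorphic.
\item If $\operatorname{char}\K\neq2$, there is a trace preserving quasi-isomorphism from $A$ to a connected commutative dg Frobenius algebra $B$ of dimension $\dim A+4$ such that $\GH(B)$ has non-zero product.
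\end{enumerate}
\end{theorem}

The bound $k\geq3$ is optimal. For $k\leq2$ a connected dg Frobenius algebra has zero differential, so quasi-isomorphic ones are isomorphic up to a rescaling of the trace. For commutative algebras, the hypothesis of Theorem \ref{thm:inv}(1) is necessary for each individual algebra.

\begin{theorem}\label{thm:iff}
Let $A$ be a connected commutative dg Frobenius algebra of degree $k\geq3$. Then $\rH^1(A)=0$ if and only if $\Phi\colon\GH(A)\to\GH(B)$ is multiplicative for every oriented zig-zag from $A$ to a connected dg Frobenius algebra $B$.
\end{theorem}

One case is not settled here, namely that of a non-oriented zig-zag with $\rH^1=0$, $\rH^2\neq0$ and $\chi=0$. In this case we do not know in general whether $\cG$ is invariant, nor whether $\GH$ is invariant when the characteristic divides $k$.

\subsection{Outline of the proof}
The argument has three steps.

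\emph{Step 1:} We adjoin to $A$ an element $h$ with $dh=1$ and $h^2=0$. The product $\star$ becomes the opposite of the ordinary product of elements that commute with $A$. This embeds $\cG(A)^{\op}$ into a dg algebra $\cT(A)$ that is invariant under quasi-isomorphisms (Section \ref{sec:2}).

\emph{Step 2:} We compare the embeddings for $A$ and $B$. After twisting by the dual bimodule, each is determined by a finite rank operator that represents the identity of a common resolution of $A$ and $B$. Their difference is the supertrace of a homotopy between the two operators, and this is the torsion (Section \ref{sec:3}).

\emph{Step 3:} We show that the torsion vanishes if $\rH^1=0$. An obstruction argument then gives the chain level statements, and a $k$-th root of $u$ takes care of non-oriented zig-zags (Section \ref{sec:4}).

The examples are treated in Section \ref{sec:5} by a direct computation, in which the change of the product appears as the logarithmic derivative of a determinant.

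\subsection{Application to string topology}
A simply connected oriented closed manifold $M$ has a Poincar\'e duality model \cite{LaSt}. This is a connected commutative dg Frobenius algebra $A$ over $\mathbb Q$, together with a zig-zag of commutative quasi-isomorphisms to the polynomial forms on $M$ under which the trace corresponds to integration. It gives an isomorphism $\rHH_*(A)\cong\overline{\rH}^*(LM;\mathbb Q)$.

\begin{corollary}\label{cor:mfd}
The product that $\star$ induces on $\overline{\rH}^*(LM;\mathbb Q)$ is the same for all Poincar\'e duality models $A$ of $M$. The quasi-isomorphism type of the dg algebra $\cG(A)$ depends only on the rational homotopy type of $M$.
\end{corollary}

In particular, the Massey products of $\star$ are homotopy invariants. We do not compare $\cG(A)$ with a geometric construction at the chain level.

\subsection{Related results in the literature}
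The plan of embedding $\GH(A)$ into an invariant algebra is that of \cite{RW22}. Our $\cT(A)$ is a variant of Wang's singular Hochschild complex \cite{Wan}. The description of the bar resolution by means of $h$ goes back to Drinfeld; see \cite{Gin} and \cite[Section 3.1]{Her}. We do not use the main theorem of \cite{RW22}; see Remark \ref{rem:rw}.

Naef showed that the geometric coproduct is not a homotopy invariant \cite{Na}, and Naef and Safronov expressed its variation through the trace of Whitehead torsion \cite{NaSa}. Theorem \ref{thm:formula} is modelled on their formula. The idea that the operation depends on a trivialization of the Chern character of the diagonal is from \cite{NaSa,RTW}, where smooth categories are considered. For proper Calabi-Yau categories, Gao, Gao and Wang \cite{GGW} construct the Tate-Hochschild complex from the Mukai pairing \cite{Shk} and prove its Morita invariance as a complex. Our torsion is a secondary form of this pairing.

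For simply connected manifolds, $\star$ is compared with the geometric operation in \cite{NaWi}. Cieliebak, H\'ajek and Volkov \cite{CHV} prove chain level invariance of the \emph{equivariant} operations, on cyclic cochains, for $2$-connected commutative models over $\mathbb R$. Their proof uses a uniqueness theorem for such models, which H\'ajek has since extended to the simply connected case \cite{Haj}. Our results concern the non-equivariant product, and they allow associative algebras over any field.

\subsection{Conventions}
Differentials have degree $+1$, and $\HH_n$ denotes the Hochschild homology in total degree $n$ for this grading. We use the Koszul sign rule throughout, and $s$ lowers degrees by one. A dg algebra $P$ is \emph{connected} if $P^{<0}=0$ and $P^0=\K$; we then put $\overline P=P^{>0}$. In a commutative dg algebra, odd elements square to zero. For a $P$-bimodule $X$ we write $X_\natural=X/[P,X]$, $L_a(x)=ax$ and $R_a(x)=(-1)^{|a||x|}xa$. An element of $X$ is \emph{central} if it graded commutes with $P$.

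\section{The Goresky-Hingston algebra as an algebra of central elements}\label{sec:2}

\subsection{Hochschild chains and cochains}
Let $P$ be a connected dg algebra and let $\B=\bigoplus_{p\geq0}P\otimes(s\overline P)^{\otimes p}\otimes P$ be its normalized bar resolution. We write $\mu\colon\B\to P$ for the augmentation and $\Delta\colon\B\to\B\otimes_P\B$ for the deconcatenation coproduct, whose counit is $\mu$. The Hochschild complexes are
\[
C_*(P)=\B_\natural=\bigoplus_{p\geq 0}(s\overline P)^{\otimes p}\otimes P,\qquad C^*(P,X)=\Hom_{P^e}(\B,X),
\]
and $\Delta$ defines the cup product. We write $\partial$ for the differential of $C_*(P)$, and $\overline a$ for the image of $a\in P$ in $s\overline P$. There is a direct sum of complexes $C_*(P)=\K\cdot1\oplus\overline C_*(P)$, where the reduced complex $\overline C_*(P)$ is spanned by $\overline P$ and the chains with $p>0$.

Let $\cR(P)$ be the free product of $P$ with $\K[h]/(h^2)$, where $|h|=-1$ and $dh=1$. Let $F_p\cR(P)$ be the span of the words that contain $h$ at most $p$ times. Inside $\cR(P)$ we put $\overline a=(-1)^{|a|-1}ah$ for $a\in\overline P$, so that $d\overline a=-\overline{da}-a$. The formula
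\[
\lambda(a_0\otimes\overline{a_1}\otimes\dots\otimes\overline{a_p}\otimes a_{p+1})=(-1)^{|a_0|}a_0\,h\,\overline{a_1}\cdots\overline{a_p}\,a_{p+1}
\]
defines a graded bimodule isomorphism of degree $-1$ from $\B$ onto the span of the words that contain $h$. The Leibniz rule gives
\begin{equation}\label{eq:lambda}
d\lambda+\lambda d=\mu .
\end{equation}
This identity fixes the signs in the differentials of $\B$ and $C_*(P)$, and they are those of \cite{RW22}. We also write $\lambda$ for the induced map $C_*(P)\to\cR(P)_\natural$.

\subsection{Frobenius algebras and the Goresky-Hingston product}
A \emph{connected dg Frobenius algebra of degree $k>0$} is a finite dimensional connected dg algebra $A$ with a linear form $\varepsilon$ of degree $-k$, the \emph{trace}, which vanishes on boundaries and graded commutators and for which the pairing $\varepsilon(ab)$ is non-degenerate.

Choose a homogeneous basis $e_i$ and define $f_i$ by $\varepsilon(e_if_j)=(-1)^{|e_i|}\delta_{ij}$. The supertrace of an operator $\varphi$ on $A$ is then
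\begin{equation}\label{eq:str}
\str\varphi=\sum_i\varepsilon(\varphi(e_i)f_i).
\end{equation}
The Casimir element $\sum e_i\otimes f_i$ is closed, and invariance of the pairing gives
\begin{equation}\label{eq:cas}
\begin{aligned}
\sum ae_i\otimes f_i&=(-1)^{k|a|}\sum e_i\otimes f_ia,\\
\sum(-1)^{|a||e_i|}e_ia\otimes f_i&=\sum(-1)^{|a||e_i|}e_i\otimes af_i ,
\end{aligned}
\end{equation}
as in \cite[Lemma 2.2]{RW22}. For $\alpha=\overline{a_1}\otimes\dots\otimes\overline{a_p}\otimes a$ and $\beta=\overline{b_1}\otimes\dots\otimes\overline{b_q}\otimes b$, put $\|\alpha\|=|\alpha|+k-1$ and
\[
\alpha\star\beta=\sum_i(-1)^{|\alpha||f_i|+|b|+\|\alpha\|\|\beta\|}\;\overline{b_1}\otimes\dots\otimes\overline{b_q}\otimes\overline{be_i}\otimes\overline{a_1}\otimes\dots\otimes\overline{a_p}\otimes af_i .
\]
This is the product of the non-unital dg algebra $\cG(A)=s^{1-k}\overline C_*(A)$, whose differential is $(-1)^{k-1}\partial$. Multiplying $\varepsilon$ by $c\in\K^\times$ divides $\star$ by $c$, and so does not change the isomorphism class of $\cG(A)$.

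For $r\in\cR(A)$ and $\alpha\in C_*(A)$ define
\[
\sN(r)=\sum_i(-1)^{|f_i||r|}e_i\,r\,f_i,\qquad j(\alpha)=(-1)^{k-1}\sN(\lambda\alpha).
\]
By \eqref{eq:cas}, the map $\sN$ has central values and factors through $\cR(A)_\natural$. Moreover $d\sN=(-1)^k\sN d$.

\begin{lemma}\label{lem:j}
We have
\begin{align}
\lambda(\alpha\star\beta)&=(-1)^{k-1+\|\alpha\|\|\beta\|}\lambda(\beta)\,\sN(\lambda\alpha),\label{eq:star}\\
j(\alpha\star\beta)&=(-1)^{\|\alpha\|\|\beta\|}j(\beta)j(\alpha),\notag\\
dj(\alpha)&=(-1)^{k-1}j(\partial\alpha)-\sN(\mu\alpha).\notag
\end{align}
The term $\sN(\mu\alpha)$ vanishes if $\alpha$ is reduced.
\end{lemma}

\begin{proof}
Substitute $be_ih=(-1)^{|b|+|e_i|-1}\overline{be_i}$ in $\lambda(\beta)\sN(\lambda\alpha)$; terms in which $be_i$ is a scalar vanish because $h^2=0$. The $i$-th term acquires the sign with exponent
\[
|f_i|(|\alpha|-1)+|b|+|e_i|-1\equiv|\alpha||f_i|+|b|+k-1 \pmod 2.
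\]
This proves \eqref{eq:star}. Since $\sN(r')$ is central, $\sN(r)\sN(r')=\sN(r\,\sN(r'))$, which gives the second identity. The third follows from \eqref{eq:lambda}. Finally $\sN(a)\in A^{k+|a|}=0$ for $a\in\overline A$.
\end{proof}

\subsection{An invariant dg algebra}
For a map $P\to A$ of connected dg algebras put
\[
\cT(P,A)=\varinjlim_p C^*(P,F_p\cR(A)),\qquad \cT(P)=\cT(P,P).
\]
These are dg algebras under the cup product, and $C^*(P,P)$ is a subalgebra of $\cT(P)$. We identify a central element $z$ with the cochain $b\mapsto z\mu(b)$. By Lemma \ref{lem:j}, $j\colon\cG(A)^{\op}\to\cT(A)$ is then a map of non-unital dg algebras.

\begin{proposition}\label{prop:j}
The map $j\colon\cG(A)^{\op}\to\cT(A)$ is injective on cohomology, and surjective on cohomology in degrees greater than $k$. If $\HH_0(A)=\K$ and $\chi(A)\neq0$, it is also surjective on cohomology in degree $k$.
\end{proposition}

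\begin{proof}
We first show that the subcomplex $\mathcal D=C^*(A,A)\oplus jC_*(A)$ is quasi-isomorphic to $\cT(A)$. It suffices to check this on the graded pieces of the filtration $F$.

We have $F_{p+1}\cR(A)/F_p\cR(A)\cong A\otimes W\otimes A$ with $W=s(s\overline A)^{\otimes p}$. Since $A$ is Frobenius, this bimodule is a shift of $\Hom_\K(A,A\otimes W)$. Up to this shift, its Hochschild cochain complex is $\Hom_A(\B,A\otimes W)$, and its central elements form the subcomplex $\Hom_A(A,A\otimes W)$. This subcomplex is quasi-isomorphic to the whole, because $\mu$ is a homotopy equivalence of left modules. The map $j$ is injective on $(s\overline A)^{\otimes p}\otimes A$, as one sees by applying $\varepsilon$ to the leftmost factor. By a dimension count, its image consists of all central elements. This proves the claim.

The quotient $\mathcal D/C^*(A,A)=s^{1-k}C_*(A)$ contains $\cG(A)$ as a direct summand, which gives injectivity. The quotient $\mathcal D/j\cG(A)=C^*(A,A)\oplus\K j(1)$ vanishes in degrees greater than $k$, which gives surjectivity there. Its cohomology in degree $k$ is the quotient of $\HH^k(A)\cong\HH_0(A)^\vee$ by the class of $\sum e_if_i$. This class takes the value $\chi(A)$ on $1\in\HH_0(A)$, and the last assertion follows.
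\end{proof}

Now let $\pi_A\colon P\to A$ be a surjective quasi-isomorphism with $P$ connected. The maps $F_p\cR(P)\to F_p\cR(A)$ are surjective, and they are quasi-isomorphisms by the K\"unneth theorem. Hence
\[
\cT(P)\longrightarrow\cT(P,A)\longleftarrow\cT(A)
\]
are quasi-isomorphisms of dg algebras, and the first is surjective. Pulling back $j$ gives maps of non-unital dg algebras
\begin{equation}\label{eq:pullback}
\cG(A)^{\op}\xleftarrow{\ \simeq\ }\cG_A:=\cG(A)^{\op}\times_{\cT(P,A)}\cT(P)\longrightarrow\cT(P).
\end{equation}
We put $\cH=\rH^*(\cT(P))$ and denote the map induced by \eqref{eq:pullback} by
\[
J_A\colon\rHH_i(P)\cong\rHH_i(A)\longrightarrow\cH^{i+k-1}.
\]

\section{The torsion of a quasi-isomorphism}\label{sec:3}

\subsection{Resolutions}\label{sec:res}
We use the following standard consequence of the homotopy transfer theorem and the bar-cobar adjunction \cite{Kad,Lef}. Every non-unital dg algebra $G$ receives a quasi-isomorphism from a non-unital tensor algebra $\overline T(U)$, where
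\begin{equation}\label{eq:model}
U=\bigoplus_{n\geq1}U_n,\qquad U_n=s^{-1}(s\rH^*(G))^{\otimes n},\qquad dU_n\subset\overline T(U_1\oplus\dots\oplus U_{n-1}).
\end{equation}
Taking $G=\overline A$ and adding a unit, we obtain a connected cofibrant dg algebra $P_0$ with a quasi-isomorphism to $A$.

If $\rH^1(A)=0$, then $P_0$ is of finite type, $P_0^1=0$, and $P_0^2\cong\rH^2(A)$ consists of cocycles. Inspecting $C_*(P_0)$ in degrees zero and one, we find in this case that
\begin{equation}\label{eq:low}
\HH_0=\K\cdot1,\qquad \HH_1\text{ is spanned by the classes }\overline x\otimes1,\quad x\in P_0^2 .
\end{equation}

\begin{lemma}\label{lem:span}
The isomorphism $\Phi$ is induced by a pair of surjective quasi-isomorphisms $A\xleftarrow{\pi_A}P\xrightarrow{\pi_B}B$, where $P$ is connected and receives a quasi-isomorphism from $P_0$. If $\rH^1(A)=0$, we may take $P$ finite dimensional.
\end{lemma}

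\begin{proof}
In the model category of dg algebras \cite{Hin}, $P_0$ is cofibrant and every object is fibrant. The zig-zag is therefore represented in the homotopy category by quasi-isomorphisms $A\leftarrow P_0\to B$. To make both surjective, adjoin freely to $P_0$ a copy $Y$ of the graded space $\overline A\oplus\overline B$ together with its differentials $dY$, and send $Y$ to $A$ and $B$ by the two projections. Call the result $P$.

If $\rH^1(A)=0$, then $P$ is of finite type. The sum of $P^{>k+1}$ and a complement to the cocycles in $P^{k+1}$ is an acyclic dg ideal that maps to zero in $A$ and $B$. Divide by this ideal.
\end{proof}

We fix such a $P$ and use it to identify the Hochschild homology and cohomology of $A$, $P$ and $B$. Thus $\Phi$ becomes the identity. From now on $\B$ and $\cR$ refer to $P$.

\subsection{The unit and the torsion pairing}
Let $P^\vee$ be the graded dual bimodule of $P$. Evaluation at $1$ identifies $C^*(P,P^\vee)$ with $C_*(P)^\vee$. This complex is contained in the left $\cT(P)$-module
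\[
\cM=\varinjlim_pC^*(P,F_p\cR\otimes_PP^\vee).
\]
The trace of $A$ pulls back to a central cocycle $\varepsilon_A\in P^\vee$, and $a\mapsto a\varepsilon_A$ is a quasi-isomorphism $P\to P^\vee$ of degree $-k$. Each $F_p\cR$ is a finite iterated extension of free right modules. Hence right multiplication by $\varepsilon_A$ gives quasi-isomorphisms $C^*(P,P)\to C_*(P)^\vee$ and $\cT(P)\to\cM$. The same is true for $\varepsilon_B$. So there is a unique unit $u\in\HH^0(P)$ with
\[
[\varepsilon_B]=u\,[\varepsilon_A]\quad\text{in }\HH_k(P)^\vee ,
\]
and the zig-zag is oriented exactly when $u=1$.

For $P$-bimodules $X$ and $Y$, the complex $\Hom_\K(Y,X)$ has two commuting bimodule structures. The \emph{inner} one is given by composition with the operators $R_a$, and the \emph{outer} one by composition with the operators $L_a$. For a complex $E$ with two such structures put
\[
\cZ(E)=\Hom_{P^e\otimes P^e}(\B\otimes\B,E),
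\]
where the first copy of $\B$ goes with the inner structure. We write $\delta$ for the differential. The functor $\cZ$ preserves surjections and quasi-isomorphisms. The identity of $X$ is central for both structures, so it defines a cocycle
\[
1_X\in\cZ(\End X),\qquad 1_X(b\otimes b')=R_{\mu(b)}L_{\mu(b')}.
\]

Let $\cF=P\otimes P^\vee\subset\End P$ be the complex of finite rank operators. This inclusion is a quasi-isomorphism, since $\rH^*(P)$ is finite dimensional. Composition with $\pi_A$ on the two sides gives an inclusion $\Hom(A,P)\subset\cF$ and a surjective quasi-isomorphism $\Hom(A,P)\to\End A$. Lift $1_A$ to a cocycle
\[
c_A\in\cZ(\Hom(A,P))\subset\cZ(\cF),
\]
and choose $c_B$ in the same way. The cocycle $1_P-c_A$ has values in the acyclic complex $\Hom(P,\ker\pi_A)$, so it is a coboundary. The same holds for $1_P-c_B$. Hence there is $\Lambda\in\cZ(\cF)$ of degree $-1$ with
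\[
\delta\Lambda=c_A-c_B .
\]

\begin{definition}\label{def:torsion}
The \emph{torsion pairing} associated with these choices is
\[
\tau(\alpha,\beta)=\str\Lambda(\alpha\otimes\beta),\qquad\alpha\in\overline C_*(P),\quad \beta\in C_*(P).
\]
\end{definition}

This is well defined because the supertrace vanishes on inner and outer commutators. If $\alpha$ is reduced, then $R_{\mu(\alpha)}$ raises degrees, so
\begin{equation}\label{eq:primary}
\str c_A(\alpha\otimes\beta)=\str 1_A(\alpha\otimes\beta)=0 .
\end{equation}
The same holds for $c_B$. Thus $\tau$ is a chain map of degree $-1$, and it induces pairings $\rHH_i\otimes\HH_{1-i}\to\K$. Put $\varsigma_\alpha=(-1)^{k|\alpha|+k-1}$, and define $\mathbf t(\alpha)\in\HH^{|\alpha|+k-1}(P)$ by
\[
\mathbf t(\alpha)\,[\varepsilon_A]=\varsigma_\alpha\,\tau(\alpha,-)\quad\text{in }\HH_*(P)^\vee .
\]
Since $C_*(P)$ is non-negatively graded, $\mathbf t(\alpha)=0$ for $|\alpha|\geq2$.

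\subsection{The transformation formula}

\begin{proposition}\label{prop:formula}
For $\alpha\in\rHH_*(P)$ we have $J_A(\alpha)=J_B(\alpha)u+\mathbf t(\alpha)$ in $\cH$.
\end{proposition}

\begin{proof}
Consider the chain map
\[
\iota\colon\cF\otimes\cR\to\cR\otimes_PP^\vee,\qquad(x\otimes\varphi)\otimes r\mapsto(-1)^{|\varphi||r|}xr\otimes\varphi .
\]
It factors through the tensor product over $P^e$ for the inner structure of $\cF$, and it is a bimodule map for the outer structure. It therefore defines a chain map
\[
S\colon\cZ(\cF)\to\Hom_\K\big((\B\otimes_P\cR)_\natural,\,\cM\big),\qquad S(c)(b\otimes r)(b')=(-1)^{|r||b'|}\iota\big(c(b\otimes b')\otimes r\big).
\]
For $\alpha$ in the subcomplex $(\B\otimes_PP)_\natural=C_*(P)$, the element $S(c)\alpha\in C_*(P)^\vee$ is the linear form $\beta\mapsto\str c(\alpha\otimes\beta)$.

Let $\alpha$ be a reduced cycle, and put $z=(\id\otimes\lambda)\Delta(\alpha)\in(\B\otimes_P\cR)_\natural$. By \eqref{eq:lambda} and the counit identities,
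\[
dz=\alpha,\qquad(\mu\otimes\id)z=\lambda\alpha\in\cR_\natural .
\]
By \eqref{eq:primary}, $S(c_A)z$ and $S(c_B)z$ are cocycles. Applying $S(\delta\Lambda)=dS(\Lambda)+S(\Lambda)d$ to $z$ gives
\begin{equation}\label{eq:diff}
[S(c_A)z]-[S(c_B)z]=[\tau(\alpha,-)]\quad\text{in }\rH^*(\cM).
\end{equation}

We claim that $[S(c_A)z]=\varsigma_\alpha J_A(\alpha)[\varepsilon_A]$. Since $c_A$ has values in $P\otimes A^\vee$, the cocycle $S(c_A)z$ comes from the source of the map
\[
\varinjlim_pC^*(P,F_p\cR\otimes_PA^\vee)\longrightarrow\varinjlim_pC^*(P,F_p\cR(A)\otimes_AA^\vee).
\]
Multiplication by $\varepsilon_A$ identifies this map on cohomology with the isomorphism induced by $\cT(P)\to\cT(P,A)$. So the claim can be checked in the target. There $c_A$ becomes $1_A$, and $S(c_A)z$ becomes the central element $\iota(\id_A\otimes r)$ with $r=\lambda(\pi_A\alpha)$. The basis of $A^\vee$ dual to $e_i$ is $(-1)^kf_i\varepsilon_A$. Therefore
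\[
\iota(\id_A\otimes r)=(-1)^k\sum_i(-1)^{|e_i||r|}e_irf_i\otimes\varepsilon_A=(-1)^{k(|r|+1)}\sN(r)\otimes\varepsilon_A=\varsigma_\alpha\, j(\pi_A\alpha)\otimes\varepsilon_A .
\]
This proves the claim, and the same argument applies to $B$. Now \eqref{eq:diff} reads
\[
J_A(\alpha)[\varepsilon_A]-J_B(\alpha)u[\varepsilon_A]=\mathbf t(\alpha)[\varepsilon_A],
\]
and multiplication by $[\varepsilon_A]$ is injective on $\cH$.
\end{proof}

\begin{remark}
Suppose that $u=1$ and $k\geq3$. Then $\mathbf t$ vanishes on products, and $\mathbf t(\beta)\mathbf t(\alpha)$ lies in $\HH^{>k}(A)=0$. So the two products differ by
\[
J_B(\alpha\star_A\beta-\alpha\star_B\beta)=(-1)^{\|\alpha\|\|\beta\|}\big(J_B(\beta)\,\mathbf t(\alpha)+\mathbf t(\beta)\,J_B(\alpha)\big).
\]
This has the same shape as \cite[Theorem A]{NaSa}.
\end{remark}

\section{Proof of the invariance theorems}\label{sec:4}

\subsection{Vanishing of the torsion}

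\begin{proposition}\label{prop:vanish}
If $\rH^1(A)=0$, then $P$ and $\Lambda$ can be chosen so that $\tau=0$ on homology. Consequently $J_A(\alpha)=J_B(\alpha)u$ for all $\alpha\in\rHH_*(P)$.
\end{proposition}

\begin{proof}
Take $P$ finite dimensional, so that $\cF=\End P$. Put $I=\ker\pi_A$ and choose $\Lambda_A\in\cZ(\Hom(P,I))$ with $\delta\Lambda_A=1_P-c_A$. Choose $\Lambda_B$ likewise and set $\Lambda=\Lambda_B-\Lambda_A$. By \eqref{eq:low} and symmetry, it suffices to show that $\str\Lambda_A((\overline x\otimes1)\otimes1)=0$ for each cocycle $x\in P^2$.

An operator with image in $I$ has the same supertrace as its restriction to $I$. The values of $c_A$ vanish on $I$, so the restriction $\Lambda'\in\cZ(\End I)$ of $\Lambda_A$ satisfies $\delta\Lambda'=1_I$. Let $b_0=1\otimes1$ and $b_x=1\otimes\overline x\otimes1$ in $\B$, and put
\[
\kappa=\Lambda'(b_0\otimes b_0),\qquad\sigma=\Lambda'(b_x\otimes b_0).
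\]
We must show that $\str\sigma=0$. Evaluating $\delta\Lambda'=1_I$ on these two elements gives $[d,\kappa]=\id$ and $[d,\sigma]=\pm(R_x\kappa-\kappa R_x)$. As $\kappa$ is odd,
\[
\str\sigma=\str(\sigma[d,\kappa])=-\str([d,\sigma]\kappa)=\mp2\str(R_x\kappa^2).
\]
Now $\kappa^2=[d,\kappa^3]$ and $R_x$ commutes with $d$. Hence $R_x\kappa^2=[d,R_x\kappa^3]$ has supertrace zero.
\end{proof}

\subsection{Lifting to the chain level}

\begin{lemma}\label{lem:lift}
Let $m\geq1$, and let $g\colon G\to T$ and $g'\colon G'\to T$ be maps of non-unital dg algebras that are injective on cohomology and have the same image $V\subset\rH^*(T)$. Suppose that
\[
\rH^{\geq2m-1}(T)\subset V\subset\rH^{\geq m}(T).
\]
Then $(g'_*)^{-1}g_*$ is induced by a zig-zag of quasi-isomorphisms of dg algebras between $G$ and $G'$.
\end{lemma}

\begin{proof}
By freely adjoining a contractible complex to $G'$, we may assume that $g'$ is surjective. The long exact sequence then gives $\rH^{i+1}(\ker g')=0$ for $i\geq2m-1$. We may also replace $G$ by the model $\overline T(U)$ of \eqref{eq:model}. We construct $\ell\colon\overline T(U)\to G'$ with $g'\ell=g$ on a homogeneous basis of $U_n$, by induction on $n$.

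If $y\in U_1$, then $g(y)$ is a cocycle with class in $V$. Since $g'$ is surjective, $g(y)$ lifts to a cocycle $\ell(y)$.

If $y\in U_n$ with $n\geq2$, then $|y|\geq n(m-1)+1\geq2m-1$. Choose a preimage $y'$ of $g(y)$. The element $\ell(dy)-dy'$ is a cocycle of degree $|y|+1$ in $\ker g'$, so it equals $dy''$ with $y''\in\ker g'$. Put $\ell(y)=y'+y''$.

The map $\ell$ induces $(g'_*)^{-1}g_*$, so it is a quasi-isomorphism.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The properties of $J_A$ and $J_B$ follow from Proposition \ref{prop:j}, and the formula is Proposition \ref{prop:formula}. Both ideals in (1) are anti-isomorphic to $\cH^{>k}$. Under the hypotheses of (2) we have $J_A=J_B$, so $\Phi$ is multiplicative. If $k\geq4$, apply Lemma \ref{lem:lift} with $m=k-1$ to the maps $\cG_A\to\cT(P)\leftarrow\cG_B$ of \eqref{eq:pullback}. This is allowed because $2k-3>k$.
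\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Since $\rH^k(A)\neq0$, we have $k\geq2$, and so $2k-1>k$. Choose $P$ as in Proposition \ref{prop:vanish}. By \eqref{eq:low} and Proposition \ref{prop:j},
\begin{equation}\label{eq:images}
\operatorname{im}J_B=J_B(\HH_1)\oplus\cH^{>k},\qquad\operatorname{im}J_A=J_B(\HH_1)\,u\oplus\cH^{>k}.
\end{equation}
Whenever these images agree, Lemma \ref{lem:lift} with $m=k$ gives a zig-zag between $\cG(A)$ and $\cG(B)$ that induces $J_B^{-1}J_A$.

(1) Here $u=1$, so $J_A=J_B$.

(2) If $\chi(A)\neq0$, both images are $\cH^{\geq k}$ by Proposition \ref{prop:j}. If $\rH^2(A)=0$, both are $\cH^{>k}$ by \eqref{eq:low}.

In the remaining case we use \cite[Theorem A]{CPRW}: in characteristic zero, unital commutative dg algebras that are quasi-isomorphic as associative dg algebras are also quasi-isomorphic as commutative dg algebras. So we may assume that the zig-zag consists of commutative algebras. For a commutative dg algebra $Q$, the projection $C_*(Q)\to Q$ is a natural chain map. The linear forms $\varepsilon_A$ and $\varepsilon_B\Phi$ therefore both factor through the one dimensional space $\rH^k(A)$. After rescaling $\varepsilon_B$ the zig-zag is oriented, and (1) applies.

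(3) Represent $u$ by a cocycle in the dg algebra $C^*(P_0,A)$, which also computes $\HH^*(P)$. Its component with no inputs is a non-zero scalar. After rescaling $\varepsilon_B$, we may assume that this scalar is $1$. Then $(u-1)^{k+1}$ is represented by a cochain of degree zero that vanishes on words of length at most $k$. This cochain also vanishes on longer words, since these have degree greater than $k$ and $A^{>k}=0$.

Thus $u-1$ is nilpotent. As $k$ is invertible in $\K$, Hensel's lemma provides a unit $w\in\K[u]$ with $w^k=u$. For any bimodule $X$, the left and right actions of $\HH^0(P)$ on $\HH^*(P,X)$ agree \cite{Ger}. Hence $w$ is central in $\cH$, and
\[
y\longmapsto y\,w^{|y|}
\]
is an automorphism of the graded algebra $\cH$. It preserves $\cH^{>k}$ and acts on $\cH^k$ as multiplication by $u$. By \eqref{eq:images}, it carries $\operatorname{im}J_B$ onto $\operatorname{im}J_A$.
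\end{proof}

\begin{remark}\label{rem:rw}
For $\chi(A)=0$, the argument in \cite[Section 5]{RW22} appeals to the naturality of a long exact sequence. Naturality controls $\HH_1$ as a quotient of the singular Hochschild cohomology in degree $k$, whereas the product involves $\HH_1$ as a subspace. In our setting this subspace is controlled by Proposition \ref{prop:vanish}. It is multiplied by $u$, and the root $w$ compensates for this.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:mfd}]
Two models of $M$ are joined by a commutative zig-zag that preserves the trace on $\rH^k$. As in the proof of Theorem \ref{thm:inv}(2), such a zig-zag is oriented. The two assertions follow from parts (1) and (2) of that theorem.
\end{proof}

\section{Non-invariance in the non-simply connected case}\label{sec:5}

\subsection{Acyclic extensions}\label{sec:ext}
Let $A$ be a connected dg Frobenius algebra of degree $k\geq3$. Let $x_1,\dots,x_r\in A^1$ be linearly independent cocycles that anticommute and square to zero. Choose $n\times n$ matrices $C_1,\dots,C_r,C'_1,\dots,C'_r$ over $\K$, and put
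\[
g(t,t')=\det\Big(1+\sum_it_iC_i+\sum_it'_iC'_i\Big).
\]
Let $M$ be the complex with $M^1=M^2=\K^n$ and $d=\id$. For $v\in M^1$ put $x_iv=-C'_iv$ and $vx_i=-C_iv$ in $M^2$. Let $A^{\geq2}$ and a complement to the $x_i$ in $A^1$ act by zero. The axioms of a dg bimodule hold for degree reasons.

The dual bimodule $M'=s^{-k}M^\vee$ lies in degrees $k-2$ and $k-1$. Evaluation extends to a closed, invariant, graded symmetric, non-degenerate pairing $\langle-,-\rangle$ on $V=M\oplus M'$, for which $M$ and $M'$ are isotropic. Define a product $V\otimes_AV\to A$ by
\[
\varepsilon(a\cdot vv')=\langle av,v'\rangle\qquad\text{for all }a\in A .
\]
This is a map of dg bimodules, so the resulting product on
\[
B=A\oplus V
\]
satisfies the Leibniz rule and is associative whenever one factor lies in $A$. Moreover $V\cdot V\subset A^{\geq k-1}\subset A^{\geq2}$, and $A^{\geq2}$ annihilates $V$. Thus a product of three elements of $V$ vanishes in either bracketing.

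Extending $\varepsilon$ by zero on $V$ makes $B$ a connected dg Frobenius algebra of degree $k$. Since $V$ is acyclic, $A\subset B$ is a trace preserving quasi-isomorphism. If $A$ is commutative, $\operatorname{char}\K\neq2$ and $C_i'=-C_i$ for all $i$, then $V$ is a symmetric bimodule and $B$ is commutative.

\subsection{A determinant formula}
We use formal power series in variables $t_i,t_i'$ of degree zero. Put $X=\sum t_ix_i$ and $X'=\sum t_i'x_i$, so that $X^2=X'^2=0$. For $a\in A$ let
\[
\gamma(t)a=\sum_{p\geq0}\overline X^{\otimes p}\otimes a=\sum_{I\in\mathbb N^r}t^I\,\gamma_Ia .
\]
We omit $a$ when $a=1$. Each $\gamma_I$ is a cycle of degree zero, and it is reduced if $I\neq0$. Put
\[
\vartheta(t,t')=g(t,t')^{(-1)^{k-1}}\,g(t',t).
\]
As usual, $\partial_{t_i}\log\vartheta$ means $\vartheta^{-1}\partial_{t_i}\vartheta$.

\begin{proposition}\label{prop:det}
Modulo boundaries in $C_*(B)$,
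\[
\gamma(t)\star_B\gamma(t')-\gamma(t)\star_A\gamma(t')=\gamma(t)y+\gamma(t')y',
\]
where $y,y'\in A^{k-1}[[t,t']]$ satisfy $\varepsilon(x_iy)=\partial_{t_i}\log\vartheta$ and $\varepsilon(x_iy')=\partial_{t'_i}\log\vartheta$.
\end{proposition}

\begin{proof}
We compute in $(\cR(B)/B)_\natural$, which $\lambda$ identifies with a shift of $C_*(B)$. Put
\[
\sh=\lambda\gamma(t)=\sum_{p\geq0}h(Xh)^p,\qquad \sh'=\lambda\gamma(t').
\]
In $\cR(B)$ we have $d\sh=1+X\sh+\sh X$, and similarly for $\sh'$.

The Casimir element of $B$ is the sum of those of $A$ and $V$. In this proof, $\sum e_l\otimes f_l$ denotes that of $V$. For an operator $\varphi$ on $V[[t,t']]$ let
\[
\Xi(\varphi)=\sum_l(-1)^{|f_l|}\,\sh'\,\varphi(e_l)\,\sh\,f_l .
\]
By \eqref{eq:star}, $\lambda$ takes the left side of the asserted formula to $\Xi(\id)$.

Consider the operators $D=d-L_{X'}+R_X$ and $D'=d-L_X+R_{X'}$ on $V[[t,t']]$. For $v,f\in V$, the Leibniz rule gives, modulo commutators,
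\begin{equation}\label{eq:leibniz}
d(\sh'v\,\sh f)=v\,\sh f-(-1)^{|v|}\sh'vf-\sh'(Dv)\,\sh f+(-1)^{|v|}\sh'v\,\sh\,(D'f).
\end{equation}
Since $\varepsilon$ vanishes on boundaries and commutators, $\langle Dv,f\rangle+(-1)^{|v|}\langle v,D'f\rangle=0$. Equivalently,
\begin{equation}\label{eq:closed}
\sum_lDe_l\otimes f_l+\sum_l(-1)^{|e_l|}e_l\otimes D'f_l=0 .
\end{equation}
On each of the two-term complexes $M$ and $M'$, the operator $D$ is an isomorphism from the lower term to the upper term. Let $\kappa$ be the operator of degree $-1$ given by the inverses, so that $D\kappa+\kappa D=\id$. Apply \eqref{eq:leibniz} to $v=\kappa e_l$ and $f=f_l$, and use \eqref{eq:closed}. We obtain
\[
d\,\Xi(\kappa)=-\Xi(D\kappa+\kappa D)+\sh y+\sh'y',
\]
where
\[
y=\sum_l(-1)^{|f_l|+(|e_l|-1)(|f_l|-1)}f_l\,\kappa(e_l),\qquad y'=(-1)^k\sum_l\kappa(e_l)f_l .
\]
Thus $\Xi(\id)$ equals $\lambda(\gamma(t)y+\gamma(t')y')$ modulo boundaries.

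We have $\partial_{t_i}D=R_{x_i}$ and $\partial_{t'_i}D=-L_{x_i}$. So \eqref{eq:str} gives
\[
\varepsilon(x_iy)=(-1)^{k-1}\str\big((\partial_{t_i}D)\kappa\big),\qquad\varepsilon(x_iy')=(-1)^{k-1}\str\big((\partial_{t'_i}D)\kappa\big).
\]
On a two-term complex with upper term in degree $q$, such a supertrace is $(-1)^q$ times the logarithmic derivative of $\det D$. On $M$ we have $q=2$ and $\det D=g(t,t')$. On $M'$ we have $q=k-1$, and $D$ is up to sign the transpose of $D'|_M$, whose determinant is $g(t',t)$. Adding the two contributions completes the proof.
\end{proof}

\subsection{Proofs of the non-invariance theorems}
We shall use the polynomials
\[
g_m(t,t')=\prod_{i=1}^r\big(1-t_i^m\,t_i'^{\,m+1}\big).
\]
They are of the form required in Subsection \ref{sec:ext}. Indeed, the $i$-th factor is $\det(1+Z)$, where $Z$ is a weighted cyclic permutation matrix of size $2m+1$ with $m$ weights $t_i$, $m$ weights $t'_i$ and one weight $-t'_i$.

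\begin{proof}[Proof of Theorem \ref{thm:counter}]
Here $A$ is an exterior algebra on odd generators $x_1,\dots,x_q$ with $q\geq2$. Let $x_1,\dots,x_r$ be those of degree one.

The Hochschild complex of an exterior algebra on one odd generator has zero differential. By the K\"unneth theorem, $\HH_*(A)$ has a basis of classes $\gamma_Ia$. Here $a$ is a monomial, and $\gamma_I$, for $I\in\mathbb N^q$, is the sum of all words in the $\overline{x_j}$ with multiplicities $I$. In particular, the $\gamma_I$ with $0\neq I\in\mathbb N^r$ form a basis of $\rHH_0(A)$.

\emph{The product of $\GH(A)$ is zero.} Let $\partial_j$ be the odd derivation $\partial/\partial x_j$. For a sequence $J=(j_1,\dots,j_p)$ define $\eta_J\colon C_*(A)\to A$ by
\[
\eta_J(\overline{a_1}\otimes\dots\otimes\overline{a_p}\otimes a)=\partial_{j_1}(a_1)\cdots\partial_{j_p}(a_p)\,a,
\]
and by zero on chains of other lengths. This map vanishes on boundaries: the inner terms telescope by the Leibniz rule, and the remaining ones cancel by commutativity. It sends $\gamma_Ia$ to $a$ if $J$ has multiplicities $I$, and to zero otherwise. So the maps $\eta_J$ are jointly injective on homology.

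Let $a,b,c$ be monomials. By \eqref{eq:str}, the number $\varepsilon(c\,\eta_J(\gamma_Ia\star\gamma_{I'}b))$ is a linear combination of the supertraces $\str(L_cR_a\partial_jL_b)$. In the monomial basis, such an operator has zero diagonal unless $abc=x_j$. In that case its supertrace is $\pm(1-1)^{q-1}=0$.

\emph{The product of $\GH(B)$.} Let $B$ be as in Subsection \ref{sec:ext}. Regard $\gamma_I\in\rHH_0(A)\cong\rHH_0(B)$ as the linear form on $\K[[t]]$ that extracts the coefficient of $t^I$. By Proposition \ref{prop:det} and the description of $\HH_*(A)$ above, two classes $\alpha,\beta\in\rHH_0(B)$ satisfy $\alpha\star_B\beta=0$ if and only if
\begin{equation}\label{eq:criterion}
(\alpha\otimes\beta)\big(f(t)\,\partial_{t_i}\log\vartheta+f(t')\,\partial_{t'_i}\log\vartheta\big)=0\qquad\text{for all }i\leq r\text{ and }f\in\K[t].
\end{equation}

(1) Let $m\geq3$ with $m+1\neq0$ in $\K$, and let $B_m$ be the algebra associated with $g_m$. The dimension of
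\[
Z_m=\{\alpha\in\rHH_0(B_m):\alpha\star\rHH_0(B_m)=0\}
\]
is an invariant of the graded algebra $\GH(B_m)$.

Both $\partial_{t_i}\log\vartheta$ and $\partial_{t'_i}\log\vartheta$ are divisible by $(t_it'_i)^{m-1}$. Hence $Z_m$ contains all $\gamma_I$ with $0<|I|\leq m-2$.

Conversely, let $\alpha\in Z_m$. In \eqref{eq:criterion}, let $\beta$ extract the coefficient of $t_i'^{\,m}$, and take $f\in(t_1,\dots,t_r)^2$. The second summand contributes nothing, since all its terms have degree at least $m+1$ in $t'$. The coefficient of $t_i'^{\,m}$ in $\partial_{t_i}\log\vartheta$ is $-(m+1)t_i^m$, so $\alpha(t_i^mf)=0$. Thus $Z_m$ annihilates the ideal $(t_1^m,\dots,t_r^m)(t_1,\dots,t_r)^2$, which has finite codimension. We conclude that
\[
m-2\leq\dim Z_m<\infty .
\]
So this invariant takes infinitely many values.

(2) Take $n=1$ and $g=1+\xi$, where $\xi=t_1-t_1'$. Then $B$ is commutative of dimension $\dim A+4$, and
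\[
\partial_{t_1}\log\vartheta=-\partial_{t'_1}\log\vartheta=
\begin{cases}-2\xi/(1-\xi^2)&\text{if $k$ is odd,}\\ -2/(1-\xi^2)&\text{if $k$ is even.}\end{cases}
\]
Consider the series in \eqref{eq:criterion} for $i=1$. If $k$ is odd and $f=t_1$, its coefficient of $t_1t_1'$ is $4$. If $k$ is even and $f=t_1^2$, its coefficient of $t_1^3t_1'$ is $4$. In both cases the product of $\GH(B)$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
If $\rH^1(A)=0$, apply Theorem \ref{thm:inv}(1). Otherwise let $x_1\in A^1$ be a non-zero cocycle. Take $r=1$ and $g=g_m$, where $m\geq2$ is non-zero in $\K$, and let $A\subset B$ be the resulting trace preserving quasi-isomorphism.

Since $A$ is commutative, the projection $C_*(A)\to A$ followed by $a\mapsto\varepsilon(x_1a)$ vanishes on boundaries. It therefore defines a linear form on $\HH_*(A)\cong\HH_*(B)$. This form takes the right side of the formula in Proposition \ref{prop:det} to $(\partial_{t_1}+\partial_{t_1'})\log\vartheta$. The coefficient of $t_1^{m+1}t_1'^{\,m-1}$ in this series is $-m\neq0$. Hence
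\[
\gamma_{m+1}\star_B\gamma_{m-1}\neq\gamma_{m+1}\star_A\gamma_{m-1}
\]
in homology, and $\Phi$ is not multiplicative.
\end{proof}

\end{document}
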